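\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\def\p{\partial}
\def\e{\epsilon}
\def\ddb{\sqrt{-1}\,\partial\bar\partial}
\def\ijb{{i\bar\jmath}}
\def\Ric{\operatorname{Ric}}
\def\Rm{\operatorname{Rm}}
\def\heat{(\partial_t-\Delta)}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Convergence of the modified K\"ahler-Ricci flow]{On the convergence of the modified K\"ahler-Ricci flow on complete non-compact manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53C55, 53E30, 58J35}
\keywords{K\"ahler-Ricci flow, parabolic Monge-Amp\`ere equation, stability estimate}

\begin{abstract}
We give a short proof of the theorem of Chau and Tam on the long time existence and convergence of the flow $g'=-\Ric+\Omega$ on a complete non-compact K\"ahler manifold. One elementary stability inequality, proved without iteration, gives both the uniform bound for the potential and its convergence. The proof also covers complex dimension two and gives a polynomial rate.
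\end{abstract}
\maketitle

\section{Introduction}

Let $g_0$ be a complete K\"ahler metric, with K\"ahler form $\omega_0$, on a connected non-compact complex manifold $M^n$, and let $f$ be a smooth real function. This note is concerned with the equation
\begin{equation}\label{MA}
\left\{\begin{array}{l}
\dfrac{\p v}{\p t}=\log\dfrac{(\omega_0+\ddb v)^n}{\omega_0^n}-f,\\[2mm]
v(x,0)=0.
\end{array}\right.
\end{equation}
Put $\Omega=\Ric(\omega_0)-\ddb f$. Applying $\ddb$ to \eqref{MA} shows that the K\"ahler forms $\omega=\omega_0+\ddb v$ solve the modified K\"ahler-Ricci flow
\begin{equation}\label{MKRF}
\left\{\begin{array}{l}
\dfrac{\p\omega}{\p t}=-\Ric(\omega)+\Omega,\\[2mm]
\omega(0)=\omega_0.
\end{array}\right.
\end{equation}
Our standing assumption is
\begin{equation}\label{standing}
\sup_M\Big(|\Rm_0|+|\nabla_0\Rm_0|+\sum_{k=0}^3|\nabla_0^kf|\Big)<\infty,
\end{equation}
where the curvature, connection and norms are those of $g_0$. The main theorem of Chau and Tam in \cite{CT2} (Theorem 4.2 there) says:

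\smallskip
{\it The flow \eqref{MKRF} exists for all time. If $f$ decays like the distance to the power $-2-\e$, and $g_0$ satisfies the Euclidean Sobolev inequality and has at most Euclidean volume growth, then the flow converges to a complete K\"ahler metric with Ricci form $\Omega$.}
\smallskip

\noindent The precise statement is Theorem \ref{main} below. It is a non-compact version of Cao's theorem \cite{Cao}, and a parabolic counterpart of the extension by Tian and Yau \cite{TY2} of Yau's theorem \cite{Y}. The case $\Omega=0$ was treated earlier in \cite{CT1}.

The proof in \cite{CT2} takes its $C^0$ estimate from \cite{CT1}. There one proves weighted decay of $v_t$, bounds $v_t$ in $L^p$ by a downward induction on $p$, and then runs a Moser iteration for $v$. Convergence requires a separate argument, in which one shows that $v_t\to0$ pointwise and identifies different subsequential limits by a Liouville theorem for $L^p$ harmonic functions.

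We keep from \cite{CT1} the idea of inserting integral bounds for $v_t$ into an elliptic estimate at a fixed time. We apply it, however, to the difference of the solution at two times. For exponents $p<n<q$, Lemma \ref{stability} gives
\begin{equation}\label{key}
\sup_M|v(t)-v(s)|\le C\|F\|_p^{1-\theta}\|F\|_q^{\theta},
\qquad F=\frac{\omega(t)^n-\omega(s)^n}{\omega_0^n},
\end{equation}
where $0<\theta<1$ and $C$ depends on the solution only through a lower bound for $\omega(s)$. The right side is controlled by a single exact identity, \eqref{energy}. With $s=0$, inequality \eqref{key} is the $C^0$ estimate. With $s\to\infty$, it says that $v(t)$ is uniformly Cauchy. Thus the induction on $p$, the Moser iteration and the Liouville theorem all drop out, as does the restriction $n\ge3$ of \cite{CT1,CT2}. For existence we deform $f$ to $0$ on a fixed time interval. This replaces the short time existence theorem and the continuation argument of \cite{CT2}. The maximum principle estimate for $\p\bar\p v_t$ in \cite[Lemma 3.4]{CT2} is not needed either.

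The tools are classical. The proof of \eqref{key} combines Yau's integration by parts \cite{Y,TY2} with the truncation method of De Giorgi and Stampacchia \cite{St}, in the differential form found in \cite[Chapter 2]{LU}. On compact manifolds, stability estimates for the Monge-Amp\`ere equation are due to Ko\l odziej \cite{K}. Our second order estimate is the parabolic Schwarz lemma \cite{Y2,ST}, which Chow and Liao \cite{CL} use for the same purpose in the compact case. The third order estimate is Calabi's, in the form given by Phong, \v Se\v sum and Sturm \cite{PSS}. All these estimates are proved below. We quote only linear Schauder theory and two standard facts about the fixed metric $g_0$.

In \S2 we show that the solvability of \eqref{MA} is an open condition on $f$. The a priori estimates are in \S3, and the theorem is deduced in \S4. The appendix records the H\"older norms and the linear theory.

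\section{Solvability for nearby data}

Write $B_r$ for the ball of radius $r$ about $0$ in $\mathbb C^n$.

\begin{defn}
A complete K\"ahler metric $g$ has {\it bounded geometry of order $2+\alpha$} if there are local biholomorphisms $\xi_x:B_2\to M$, $x\in M$, with $\xi_x(0)=x$, such that $\xi_x^*g$ is equivalent to the Euclidean metric and is bounded in $C^{2+\alpha}(B_2)$, both uniformly in $x$. We call the $\xi_x$ charts, although they need not be injective.
\end{defn}

The two facts about $g_0$ are the following.
\begin{itemize}
\item[(i)] A complete K\"ahler metric with $|\Rm|+|\nabla\Rm|$ bounded has bounded geometry of order $2+\alpha$ for some $0<\alpha<1$ \cite{TY1,TY2}.
\item[(ii)] A complete non-compact manifold of bounded curvature carries a smooth proper function $\rho\ge1$ with bounded gradient and Hessian \cite{Sh}.
\end{itemize}
Fix such $\alpha$, charts and $\rho$ for $g_0$. By \eqref{standing}, $f$ is uniformly bounded in $C^3$ in the charts. For $0<T<\infty$, the charts define Banach spaces (see the appendix)
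$$
X_T=\{u\in C^{2+\alpha,1+\alpha/2}(M\times[0,T]):u(\cdot,0)=0\},
$$
and $Y_T=C^{\alpha,\alpha/2}(M\times[0,T])$. We call $v\in X_T$ {\it admissible} if $\omega=\omega_0+\ddb v\ge c\,\omega_0$ for some $c>0$. This is an open condition. We then write $g$ for the metric of $\omega$, $\nabla$ for its connection, and $\Delta=g^\ijb\nabla_i\nabla_{\bar\jmath}$.

\begin{lem}\label{mp}
Let $L=a^\ijb\p_i\p_{\bar\jmath}$ with $0\le(a^\ijb)\le C(g_0^\ijb)$ on $M\times[0,T]$. Let $u$ be bounded above, $C^2$ in space and $C^1$ in time. If $u(\cdot,0)\le K$, and $(\p_t-L)u\le0$ wherever $u>K$, then $u\le K$.
\end{lem}

\begin{proof}
Take $b>\sup|L\rho|$ and $\delta>0$. If $\tilde u=u-\delta(\rho+bt)$ exceeds $K$ somewhere, it attains its maximum at a point where $t>0$ and $u>K$. At that point $0\le(\p_t-L)\tilde u\le-\delta(b-L\rho)<0$, which is absurd. Let $\delta\to0$.
\end{proof}

\begin{prop}\label{open}
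Equation \eqref{MA} has at most one admissible solution on $M\times[0,T]$. Such a solution is smooth and has $|\nabla_0g|$ bounded. If one exists, then \eqref{MA} also has an admissible solution for all data sufficiently close to $f$ in $Y_T$.
\end{prop}

\begin{proof}
The difference $u$ of two solutions, with metrics $g$ and $\tilde g$, satisfies $u_t=a^\ijb u_\ijb$, where $a=\int_0^1(\lambda g+(1-\lambda)\tilde g)^{-1}d\lambda$. So $u=0$ by Lemma \ref{mp}.

Let $D$ be a real coordinate derivative in a chart. Differentiating \eqref{MA} gives
\begin{equation}\label{diff}
(\p_t-g^\ijb\p_i\p_{\bar\jmath})Dv=(g^\ijb-g_0^\ijb)D(g_0)_\ijb-Df,
\qquad Dv(\cdot,0)=0.
\end{equation}
The Schauder estimate \eqref{schauder}, applied to difference quotients, justifies this and bounds $Dv$ in $C^{2+\alpha,1+\alpha/2}$ on a smaller ball, uniformly over the charts. In particular $|\nabla_0g|$ is bounded. Repeated differentiation shows that $v$ is smooth.

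The map $v\mapsto v_t-\log(\omega^n/\omega_0^n)$ is $C^1$ from the admissible functions to $Y_T$. By the inverse function theorem, it remains to see that its differential $\p_t-\Delta:X_T\to Y_T$ is bijective. It is injective by Lemma \ref{mp}. Given $h\in Y_T$, exhaust $M$ by smooth domains $U_1\Subset U_2\Subset\cdots$, and choose $\chi_l\in C_0^\infty(U_l)$ with $0\le\chi_l\le1$ and $\chi_l=1$ on $U_{l-1}$. Solve $\heat u_l=\chi_lh$ on $U_l\times[0,T]$ with zero initial and boundary values. Then $|u_l|\le T\sup|h|$. By \eqref{schauder}, a subsequence converges locally to a function $u\in X_T$ with $\heat u=h$.
\end{proof}

\section{A priori estimates}

In this section $v$ is an admissible solution of \eqref{MA} on $M\times[0,T]$. Put $w=v_t$ and $A=\sup|f|$. Differentiating \eqref{MA} in $t$ and using Lemma \ref{mp}, we have
\begin{equation}\label{w}
w_t=\Delta w,\qquad w(\cdot,0)=-f,\qquad |w|\le A,\qquad \omega^n=e^{w+f}\omega_0^n .
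\end{equation}
We first show that a bound for $v$ controls its derivatives.

\begin{lem}\label{metric}
If $|v|\le V$, then $C^{-1}g_0\le g\le Cg_0$ and $|\nabla_0g|\le C$, where $C$ depends only on $n$, $V$ and the bound in \eqref{standing}.
\end{lem}

\begin{proof}
By \eqref{standing}, $\Omega$ and $\nabla_0\Omega$ are bounded with respect to $g_0$. In the rest of the proof, norms and raised indices refer to $g$, except that $(R_0)_{i\bar lj}{}^k=-\p_{\bar l}(\Gamma_0)_{ij}^k$. Let $\Psi_{ij}^k=\Gamma_{ij}^k-(\Gamma_0)_{ij}^k=g^{k\bar l}(\nabla_0)_ig_{j\bar l}$. Then
\begin{equation}\label{Psi}
\nabla_i(g_0)_{j\bar l}=-\Psi_{ij}^k(g_0)_{k\bar l},\qquad
\nabla_{\bar l}\Psi_{ij}^k=(R_0)_{i\bar lj}{}^k-R_{i\bar lj}{}^k .
\end{equation}
Set
$$
\tau=g^\ijb(g_0)_\ijb,\qquad
P=g^\ijb g^{k\bar l}(g_0)_{a\bar b}\Psi_{ik}^a\overline{\Psi_{jl}^b},\qquad
S=|\Psi|^2 .
$$
By \eqref{Psi} and the Cauchy-Schwarz inequality, $|\p\tau|^2\le\tau P$ and
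$$
\Delta\tau=P+R^\ijb(g_0)_\ijb-g^\ijb g^{k\bar l}(R_0)_{\ijb k\bar l}.
$$
Since $\tau_t=(R^\ijb-\Omega^\ijb)(g_0)_\ijb$, we obtain, for some $C_0>0$,
\begin{equation}\label{schwarz}
\heat\tau\le C_0\tau^2-P,\qquad \heat\log\tau\le C_0\tau .
\end{equation}
Let $B=C_0+1$ and $H=\log\tau-Bv$. As $\heat v=w-n+\tau$,
$$
\heat H\le B(n+A)-\tau .
$$
The right side is negative wherever $H>K:=\log(B(n+A))+BV$, and $H(\cdot,0)=\log n\le K$. So $H\le K$ by Lemma \ref{mp}, and $\tau\le C$. This bounds the eigenvalues of $g$ relative to $g_0$ from below. Their product is at most $e^{2A}$ by \eqref{w}, so they are also bounded above.

Next, $\p_t\Psi_{ij}^k=\nabla_i(\Omega_j{}^k-R_j{}^k)$. Hence \eqref{Psi} and the Bianchi identity give
$$
E_{ij}^k:=\heat\Psi_{ij}^k=\nabla_i\Omega_j{}^k-g^{a\bar b}\nabla_a(R_0)_{i\bar bj}{}^k .
$$
As $\nabla$ and $\nabla_0$ differ by $\Psi$, we have $|E|\le C(1+|\Psi|)$. For a real $(1,1)$ form $\beta$ put $(\beta\cdot\Psi)_{ij}^k=\beta_i{}^a\Psi_{aj}^k+\beta_j{}^a\Psi_{ia}^k-\beta_a{}^k\Psi_{ij}^a$. Commuting derivatives gives $g^{a\bar b}\nabla_{\bar b}\nabla_a\Psi=\Delta\Psi+\Ric\cdot\Psi$, while the variation of the metric contributes $-\langle\p_t\omega\cdot\Psi,\Psi\rangle$ to $S_t$. Since $\p_t\omega+\Ric=\Omega$,
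\begin{align*}
\heat S&=-|\nabla\Psi|^2-|\overline\nabla\Psi|^2+2\operatorname{Re}\langle E,\Psi\rangle-\langle\Omega\cdot\Psi,\Psi\rangle\\
&\le C(1+S).
\end{align*}
Now $P\ge S/C$. So by \eqref{schwarz}, for a large constant $B'$ the function $Q=S+B'\tau$ satisfies $\heat Q\le C-Q$. It is bounded by Proposition \ref{open} and equals $B'n$ at $t=0$. Lemma \ref{mp} gives $Q\le C$.
\end{proof}

\begin{cor}\label{holder}
If $|v|\le V$, then $\|v\|_{X_T}$ and the norms $\|\xi_x^*g(t)\|_{C^{2+\alpha}(B_1)}$ are bounded in terms of $g_0$, $V$ and the bound in \eqref{standing}. For every $k$ and every compact $N\subset M$, $\|v(t)\|_{C^k(N)}$ is bounded in terms of $g_0,f,V,k,N$. None of these bounds depends on $t$ or $T$.
\end{cor}

\begin{proof}
Work in a chart, shrinking the ball slightly at each step. By Lemma \ref{metric} and \eqref{MA}, the functions $v_\ijb$ and $w$ are uniformly bounded and uniformly Lipschitz in space. The spatial mollification $v^h$ of $v$ at a small scale $h$ therefore satisfies
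$$
|v_\ijb-v^h_\ijb|\le Ch,\qquad |\p_tv^h_\ijb|=|w^h_\ijb|\le C/h .
$$
Taking $h=|t-s|^{1/2}$ gives $|g(t)-g(s)|\le C|t-s|^{1/2}$, so $g$ is bounded in $C^{\alpha,\alpha/2}$. Also $|Dv|\le C$, because $v$ and its Euclidean Laplacian are bounded. Now \eqref{diff} and \eqref{schauder} bound $Dv$ in $C^{2+\alpha,1+\alpha/2}$. Together with \eqref{MA}, this bounds $\|v\|_{X_T}$.

Since $g_0$ and $f$ are uniformly bounded in $C^{2+\alpha}$, differentiating \eqref{diff} once bounds the second space derivatives of $v$ in $C^{2+\alpha,1+\alpha/2}$, uniformly over the charts. Further differentiation gives the bounds on $N$.
\end{proof}

We turn to the two integral estimates. Below, $\|\cdot\|_r$ is the $L^r$ norm for the measure $\omega_0^n$. The first estimate rests on the observation that, by \eqref{w}, the moving volume form can be absorbed into a function of $w$.

\begin{lem}\label{integral}
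Suppose that $f\to0$ at infinity. Then $w\to0$ and $v\to0$ at infinity, uniformly on $[0,T]$. If also $f\in L^r$, where $1<r<\infty$, then for $0\le s\le t\le T$ and $\delta>0$,
\begin{gather}
\|w(t)\|_r\le C\|w(s)\|_r,\label{mono}\\
\int_0^T\!\!\int_M\big|\p(|w|^{r/2}-\delta^{r/2})_+\big|_g^2\,\omega^n\,dt\le C\|f\|_r^r,\label{diss}
\end{gather}
where $C$ depends only on $r$ and $A$.
\end{lem}

\begin{proof}
On $M\times[0,T]$ we have $\Delta\rho^{-1}\le b\rho^{-1}$ for some $b$. Given $\delta>0$, choose $B>0$ with $|f|\le\delta+B/\rho$. Lemma \ref{mp}, applied to $\pm w-Be^{bt}/\rho$, gives $|w|\le\delta+Be^{bt}/\rho$. This proves the first assertion for $w$, and hence for $v=\int_0^tw$.

Define
$$
\phi(y)=\operatorname{sgn}(y)\,(|y|^{r-1}-\delta^{r-1})_+,\qquad
\Phi(y)=\int_0^ye^z\phi(z)\,dz\ge0 .
$$
The functions $\phi(w)$ and $\Phi(w)$ are Lipschitz and vanish outside a fixed compact subset of $M$. By \eqref{w} and integration by parts,
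\begin{equation}\label{energy}
\begin{split}
\frac d{dt}\int_M\Phi(w)e^f\omega_0^n&=\int_M\phi(w)\,\Delta w\;\omega^n\\
&=-\frac{4(r-1)}{r^2}\int_M\big|\p(|w|^{r/2}-\delta^{r/2})_+\big|_g^2\,\omega^n .
\end{split}
\end{equation}
For $|y|\le A$, as $\delta\downarrow0$, $\Phi(y)$ increases to a limit between $e^{-A}|y|^r/r$ and $e^A|y|^r/r$. Integrating \eqref{energy} in time therefore gives both inequalities.
\end{proof}

The second estimate does not involve the flow. It uses only the Sobolev inequality
\begin{equation}\label{sobolev}
\|\varphi\|_{2n/(n-1)}^2\le C_S\int_M|\nabla_0\varphi|^2\,\omega_0^n,\qquad\varphi\in C_0^\infty(M),
\end{equation}
which extends by approximation to Lipschitz functions of compact support.

\begin{lem}\label{stability}
Assume \eqref{sobolev}, and let $\frac{2n}{n+1}\le p<n<q<\infty$. Let $\eta$ and $\tilde\eta=\eta+\ddb u$ be K\"ahler forms, where $\eta\ge\lambda\omega_0$ for some $\lambda>0$, and $u$ is smooth and tends to $0$ at infinity. Suppose $\tilde\eta^n-\eta^n=F\omega_0^n$ with $F\in L^p\cap L^q$. Then
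$$
\sup_M|u|\le C\|F\|_p^{1-\theta}\|F\|_q^{\theta},\qquad
\theta=\frac{1/p-1/n}{1/p-1/q},
$$
where $C$ depends only on $n,p,q,\lambda$ and $C_S$.
\end{lem}

\begin{proof}
We bound $K=\sup u$, assuming $K>0$. The argument for $-u$ is the same, with $-F$ in place of $F$. For $0<k<K$, the function $u_k=(u-k)_+$ has compact support. Put
$$
\mu(k)=\int_{\{u>k\}}\omega_0^n>0,\qquad m(k)=\int_Mu_k\,\omega_0^n=\int_k^K\mu(l)\,dl>0 .
$$
We have $F\omega_0^n=\ddb u\wedge\Theta$, where $\Theta=\sum_{j=0}^{n-1}\tilde\eta^j\wedge\eta^{n-1-j}$ is closed and $\Theta\ge\lambda^{n-1}\omega_0^{n-1}$. By \eqref{sobolev}, Stokes' theorem and H\"older's inequality, for $r\in\{p,q\}$,
\begin{align*}
\|u_k\|_{2n/(n-1)}^2&\le C\int_M\sqrt{-1}\,\p u_k\wedge\bar\p u_k\wedge\Theta=-C\int_Mu_kF\,\omega_0^n\\
&\le C\|u_k\|_{2n/(n-1)}\|F\|_r\,\mu^{\frac{n+1}{2n}-\frac1r}.
\end{align*}
Since $m\le\|u_k\|_{2n/(n-1)}\,\mu^{\frac{n+1}{2n}}$, it follows that
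$$
m\le C\|F\|_r\,\mu^{a_r},\qquad a_r=1+\frac1n-\frac1r .
$$
In particular $F\not\equiv0$. The function $m$ is locally Lipschitz with $m'=-\mu$ almost everywhere, so these two inequalities say that
$$
1\le-m'\,G(m),\qquad G(y)=\min_{r\in\{p,q\}}\big(C\|F\|_r/y\big)^{1/a_r}.
$$
As $0<a_p<1<a_q$, the function $G$ is integrable both at $0$ and at $\infty$. Integrating over $0<k<K$ gives, for any $y_0>0$,
$$
K\le\int_0^\infty G(y)\,dy\le Cy_0\Big[\big(\|F\|_q/y_0\big)^{1/a_q}+\big(\|F\|_p/y_0\big)^{1/a_p}\Big].
$$
Choose $b>0$ with $\|F\|_pb^{a_p}=\|F\|_qb^{a_q}$, and let $y_0$ be this common value. The right side is then $2Cy_0/b=2C\|F\|_p^{1-\theta}\|F\|_q^\theta$.
\end{proof}

\section{Application to the flow}

We can now prove the theorem of Chau and Tam \cite[Theorem 4.2]{CT2}, which is stated there for $n\ge3$.

\begin{thm}\label{main}
Let $(M^n,g_0)$, $n\ge2$, be a complete non-compact K\"ahler manifold. Let $\Omega=\Ric(\omega_0)-\ddb f$ with $f$ smooth, and assume \eqref{standing}.
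\begin{enumerate}
\item[1.] The flow \eqref{MKRF} has a smooth solution $g(t)$ on $M\times[0,\infty)$.
\item[2.] Let $d$ be the $g_0$ distance from a fixed point. Assume further that
\begin{enumerate}
\item[(a)] $|f|\le C_1/(1+d^{2+\e})$ for some $C_1,\e>0$;
\item[(b)] the Sobolev inequality \eqref{sobolev} holds;
\item[(c)] $\operatorname{Vol}_{g_0}\{d<r\}\le C_2r^{2n}$ for some $C_2$ and all $r>0$.
\end{enumerate}
Then $g(t)$ converges in $C^\infty$ on compact sets, as $t\to\infty$, to a complete K\"ahler metric $g_\infty$ with Ricci form $\Omega$. This metric is uniformly equivalent to $g_0$ and has bounded geometry of order $2+\alpha$.
\end{enumerate}
\end{thm}

\begin{proof}[Proof of part 1]
Fix $T<\infty$. Let $I$ be the set of $\sigma\in[0,1]$ for which \eqref{MA}, with $\sigma f$ in place of $f$, has an admissible solution on $M\times[0,T]$. The solution $v=0$ shows that $0\in I$, and $I$ is open by Proposition \ref{open}.

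The functions $\sigma f$ satisfy \eqref{standing} uniformly, and by \eqref{w} the solutions satisfy $|v|\le T\sup|f|$. By Lemma \ref{metric} and Corollary \ref{holder}, they are bounded in $X_T$ and have $\omega\ge c\,\omega_0$ with $c>0$ independent of $\sigma$. So $I$ is closed by the Arzel\`a-Ascoli theorem, and $1\in I$. By uniqueness, the solutions for different $T$ agree. They define a smooth solution of \eqref{MA}, and hence of \eqref{MKRF}, for all time.
\end{proof}

\begin{proof}[Proof of part 2]
Choose $p$ and $q$ with
\begin{equation}\label{p}
\max\Big\{n-1,\ \frac{2n}{n+1},\ \frac{2n}{2+\e}\Big\}<p<n,\qquad q=\frac{np}{n-1}>n .
\end{equation}
Then $\theta=n-p$ in Lemma \ref{stability}. Summing over dyadic annuli, (a) and (c) give $f\in L^p\cap L^q$. By Lemma \ref{integral}, each $v(t)$ tends to $0$ at infinity, and
\begin{equation}\label{wp}
\|w(t)\|_p+\|w(t)\|_q\le C.
\end{equation}
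Here and below, constants are independent of time.

Apply Lemma \ref{stability} with $\eta=\omega_0$ and $u=v(t)$. In this case $|F|=|e^{w+f}-1|\le C(|w|+|f|)$, so $|v|\le C$ by \eqref{wp}. Hence the bounds of Lemma \ref{metric} and Corollary \ref{holder} hold uniformly on $[0,\infty)$. In particular
\begin{equation}\label{equiv}
C^{-1}g_0\le g(t)\le Cg_0 .
\end{equation}

By \eqref{equiv}, we may apply the Sobolev inequality in \eqref{diss} with $r=p$. Letting $\delta\to0$ and using \eqref{mono} with $r=q$, we get
\begin{equation}\label{decay}
t\,\|w(t)\|_q^p\le C\int_0^t\|w(s)\|_q^p\,ds\le C .
\end{equation}
Now apply Lemma \ref{stability} with $\eta=\omega(s)$ and $u=v(t)-v(s)$, where $t\ge s>0$. This time $|F|\le C(|w(t)|+|w(s)|)$. So $\|F\|_p\le C$ and $\|F\|_q\le Cs^{-1/p}$, and therefore
\begin{equation}\label{rate}
\sup_M|v(t)-v(s)|\le Cs^{-(n-p)/p}.
\end{equation}

Thus $v(t)$ converges uniformly on $M$ to a function $v_\infty$. By Corollary \ref{holder} the convergence is $C^\infty$ on compact sets. The bounds \eqref{equiv} and the $C^{2+\alpha}$ bounds for $g(t)$ in the charts pass to the limit. Hence $\omega_\infty=\omega_0+\ddb v_\infty$ is a complete K\"ahler form, uniformly equivalent to $\omega_0$, with bounded geometry of order $2+\alpha$. Finally, $w(t)$ converges locally uniformly to $\log(\omega_\infty^n/\omega_0^n)-f$, and this limit is $0$ by \eqref{decay}. So $\Ric(\omega_\infty)=\Ric(\omega_0)-\ddb f=\Omega$.
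\end{proof}

\begin{rem}
Conditions (a) and (c) were used only to ensure that $f\to0$ at infinity and that $f\in L^p$ for some $p<n$. Also, \eqref{rate} gives the rate $\sup_M|v(t)-v_\infty|\le Ct^{1-n/p}$ for every $p$ as in \eqref{p}.
\end{rem}

\section{Appendix}

On a cylinder $B_r\times[0,T]$, the $C^{\alpha,\alpha/2}$ norm is
$$
\|u\|_{\alpha;r}=\sup|u|+\sup_{(z,t)\ne(z',t')}\frac{|u(z,t)-u(z',t')|}{|z-z'|^\alpha+|t-t'|^{\alpha/2}} .
$$
The $C^{2+\alpha,1+\alpha/2}$ norm $\|u\|_{2+\alpha;r}$ is the sum of these norms for $u$, $u_t$, and the first and second space derivatives of $u$. The corresponding spaces on $M\times[0,T]$ consist of all functions for which $\sup_x\|\xi_x^*u\|_{\alpha;1}$, respectively $\sup_x\|\xi_x^*u\|_{2+\alpha;1}$, is finite.

Replacing the radius $1$ by any $r\in(0,2)$ gives equivalent norms, so interior estimates in the charts give estimates in these spaces. Indeed, let $z\in B_r$. By path lifting, on a ball of uniform size about $z$ the map $\xi_x$ factors through the chart centered at $\xi_x(z)$. The transition map is holomorphic and bounded, so Cauchy's estimates bound its derivatives.

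We used two results of linear theory \cite[Chapter IV, \S\S5, 10]{LSU}. Let $L=a^\ijb\p_i\p_{\bar\jmath}$ be uniformly elliptic with coefficients in $C^{\alpha,\alpha/2}$. First, if $u\in C^{2+\alpha,1+\alpha/2}(B_r\times[0,T])$ vanishes at $t=0$ and $r'<r$, then
\begin{equation}\label{schauder}
\|u\|_{2+\alpha;r'}\le C\big(\|u_t-Lu\|_{\alpha;r}+\sup|u|\big).
\end{equation}
Here $C$ depends only on $n,\alpha,r,r'$, the ellipticity constants and the H\"older norms of the coefficients. It is independent of $T$ because the estimate is local in time. Second, on a smooth relatively compact domain, if $h\in C^{\alpha,\alpha/2}$ vanishes near the lateral boundary, then $u_t-Lu=h$ has a $C^{2+\alpha,1+\alpha/2}$ solution with zero initial and boundary values.

\end{document}
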